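# Slow and sudden compression identify the Bose glass in a trapped lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the radius of a large cloud of lattice bosons suffices to tell the Mott insulator, the Bose glass and the superfluid apart, at any tunneling and in any dimension. The equilibrium radius and its change after a sudden compression are the same invertible transform of, respectively, the bulk density and the bulk conductivity. The first relation is unconditional. It replaces the kink criterion, which can signal a Mott phase that is absent. The second assumes only that bulk phases do not coexist, and makes a coherence measurement unnecessary.

---

Ultracold atoms in optical lattices realize the disordered Bose-Hubbard model with adjustable tunneling, interaction and disorder. Three phases compete in its ground state [1]. The Mott insulator (MI) is incompressible, the superfluid (SF) flows without resistance, and the Bose glass (BG) is compressible but insulating. Recognizing a BG thus means establishing two properties at the same chemical potential. This is awkward in a trap, where all three phases may be present as concentric shells.

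Experiments have addressed the two properties with separate tools. Insulating behavior has been inferred from transport or from the loss of coherence [2]. The distinction from the MI has been drawn from excitation spectra [2], from the compressibility [3], and from site-resolved images complemented by a coherence measurement [4].

A much simpler probe was proposed by Delande and Zakrzewski [5], following an experiment on fermions [6]. One records the cloud radius $R$ against the trap frequency $\omega$. They found that a kink in this curve, or a minimum of the global compressibility, accompanies the MI. Their analysis is restricted to weak tunneling, and it leaves the separation of BG from SF to a coherence measurement.

Other work stressed that the outer shells contaminate global quantities, and turned to the double occupancy [7], the central density [8] or the full density profile [9]. Transport has the same difficulty. Drude weights can be extracted from quenches of uniform systems [10], but the center-of-mass motion in a trap gives the conductivity of the cloud as a whole [11].

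The aim of this letter is to show that the radius alone is enough, provided it is also recorded after a sudden change of $\omega$. In both measurements the contribution of the shells can be removed exactly. The link between cloud size and a global pressure is known [12], as is the method of deriving a local density approximation by cutting space into cubes [13]. What we add is the inversion with respect to $\omega$, its extension to transport, and a derivation of both for the exact many-body ground state at arbitrary $J/U$.

Consider $N$ bosons on the $d$-dimensional cubic lattice, with $\hbar=1$ and

$$
H=H_0+vQ,\qquad Q=\sum_j|j|^2n_j,
$$
$$
H_0=-J\sum_{\langle j,j'\rangle}b_j^\dagger b_{j'}+\frac U2\sum_jn_j(n_j-1)+\sum_jw_jn_j. \tag{1}
$$

Here $U>0$, $J\ge0$, and $v=m\omega^2a^2/2$ for mass $m$ and lattice spacing $a$. The disorder $w_j$ is bounded, stationary, and ergodic under the translations of each sublattice $\ell\mathbb Z^d$. This covers both cases of Ref. [5]: independent energies, uniform in an interval of width $2\Delta U$, and an incommensurate sine with a random phase.

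The gas is in its ground state $\Psi$, and $R^2=\overline{\langle Q\rangle}/N$, where the bar is the disorder average. We put $L=v^{-1/2}$ and $r=j/L$. Arrows denote the limit $N\to\infty$ at fixed $\rho=N/L^d$. To keep the Hilbert space finite we enclose the gas in a box $|r_\alpha|\le r_w$, with walls outside the cloud ($r_w^2>\mu_c$, defined below). Constants $C$ do not depend on $N$.

The bulk equation of state is defined as usual. For a cube $\Lambda$ of side $\ell$, let $-g_\Lambda(\mu)$ be the lowest eigenvalue of $H_{0,\Lambda}-\mu N_\Lambda$. For bounded $\mu$, the repulsion limits a ground state to $C\ell^d$ particles. Hence $p_\ell=\overline{g_\Lambda}/\ell^d$ is convex and locally Lipschitz, uniformly in $\ell$. A product of states with definite particle numbers has no hopping energy between the factors, so $g$ is superadditive. Therefore $p_\ell$ converges, locally uniformly, to the pressure $p=\sup_\ell p_\ell$. The density is $n(\mu)=p'(\mu)$. We choose the origin of energies so that $p>0$ exactly when $\mu>0$.

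Both measurements will involve the Abel transform

$$
(\mathcal Af)(\mu)=\int r^2f(\mu-r^2)\,d^dr=\frac{\pi^{d/2}}{\Gamma(d/2)}\int_0^\mu(\mu-\mu')^{d/2}f(\mu')\,d\mu' \tag{2}
$$

of functions vanishing for $\mu<0$. It is a multiple of a fractional integral of order $d/2+1$, and so is invertible. If $h=\mathcal Af$ and $\tilde h(\mu)=\int_0^\mu h(\mu')(\mu-\mu')^{-1/2}d\mu'$, then almost everywhere

$$
f=\frac2\pi\,\tilde h''\ \ (d=1),\qquad f=\frac1\pi\,h''\ \ (d=2),\qquad f=\frac{2}{3\pi^2}\,\tilde h'''\ \ (d=3). \tag{3}
$$

Our first result concerns the equilibrium radius.

**(A)** *For any tunneling and disorder,*

$$
S\equiv\rho vR^2\to(\mathcal An)(\mu_c), \tag{4}
$$

*where the central chemical potential is fixed by $\rho=\int n(\mu_c-r^2)\,d^dr$. It is itself given by the limiting radius curve at fixed $N$:*

$$
\mu_c(v)=\frac2d\,vR^2(v)+\int_0^vR^2(v')\,dv'. \tag{5}
$$

Thus one plots $S$ against $\mu_c$, applies Eq. (3), and obtains $n(\mu)$. No knowledge of $J$, $U$ or the disorder is needed. The Mott phases are the plateaus of this function.

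To prove (A), let $P(\mu)=\int p(\mu-r^2)\,d^dr$. An integration by parts gives $\mathcal An=(d/2)P$. The derivative $P'(\mu)=\int n(\mu-r^2)\,d^dr$ is continuous, and for $\mu>0$ it increases strictly from $0$ to $\infty$, so $\mu_c$ is unique. Let $E(s)$ be the ground state energy in the trap $svQ$, with $s$ close to 1. We claim that

$$
L^{-d}\,\overline{E(s)}\to F(s)=\max_\mu\,[\mu\rho-s^{-d/2}P(\mu)]. \tag{6}
$$

For the lower bound, cut the lattice into cubes $\Lambda$ of side $\ell$ and center $r_\Lambda$, completing those that cross a wall with empty sites. Define

$$
G(\mu)=\mu N-\sum_\Lambda g_\Lambda(\mu-sr_\Lambda^2).
$$

The hopping energy of a bond is at least $-J(n_j+n_{j'})$. A given bond is cut by a fraction $1/\ell$ of the $\ell^d$ possible grids. The trap potential varies by at most $C\ell/L$ within a cube. With $G$ averaged over the grids, we thus have for every $\mu$

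$$
E(s)\ge G(\mu)-2dJN/\ell-C\ell N/L. \tag{7}
$$

Averaging over the disorder, and sending first $N$ and then $\ell$ to infinity, gives the lower bound in Eq. (6).

For the upper bound, keep one grid and only the cubes inside the box. Let $\mu^*$ maximize the concave function $G$. It stays bounded, because $G=\mu N$ for $\mu\le0$, while $g_\Lambda(\mu)\ge\ell^d(k\mu-C_k)$ for every filling $k$.

At $\mu^*$, the number $N$ lies between the smallest and the largest particle number of the products of cube ground states. Changing one cube at a time, we find such a product with between $N-C\ell^d$ and $N$ particles. The missing particles can be put in one cube at a cost $C_\ell$. Hence $E(s)\le\max G+C\ell N/L+C_\ell$.

By the ergodic theorem and the Lipschitz bound, $L^{-d}G(\mu)$ converges in the mean to $\mu\rho-\int_{\rm box}p_\ell(\mu-sr^2)\,d^dr$, uniformly for bounded $\mu$. Now let $\ell\to\infty$. The walls do not alter the resulting concave function near its maximum, so Eq. (6) follows.

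The energy $\overline{E(s)}$ is concave, with slope $vNR^2$ at $s=1$. Since the maximizer in Eq. (6) is unique, $F$ is differentiable, with $F'(1)=(d/2)P(\mu_c)$. The slopes of convergent concave functions converge wherever the limit is differentiable, which proves Eq. (4). Finally $dP=\rho\,d\mu_c$, so $\mu_c=P/\rho+\int_0^\rho P\,d\rho'/\rho'^2$. Inserting $P/\rho=(2/d)vR^2$ and $d\rho/\rho=(d/2)\,dv/v$ gives Eq. (5).

The test is especially simple in two dimensions. There $S=P$ and $d\rho=\pi n(\mu_c)\,d\mu_c$, whence

$$
\frac{d(\omega^4R^2)}{d(\omega^4)}=\frac{N}{2\pi n(\mu_c)}. \tag{8}
$$

As $n(\mu_c)$ never decreases with $\omega$, the graph of $\omega^4R^2$ against $\omega^4$ is concave. Three points on it are collinear if and only if the core is incompressible over the whole range they span. The slope then gives the filling, whatever shells surround the core.

The kink, by contrast, is not a reliable signature. Take $d=1$, $J=0$ and uniform disorder, for which

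$$
n(\mu)=\sum_{k\ge0}\min\{1,(\mu-kU)_+/2\Delta U\}.
$$

For $\Delta>1/2$ this function is strictly increasing, so there is no MI. Up to $\mu$ slightly above $U$ one has $P\propto\mu^{5/2}+(\mu-U)_+^{5/2}$. Equation (4) then gives

$$
-\frac{d\ln R}{d\ln\omega}=\frac32-\frac{P'^2}{2PP''}=\frac23+\frac56\sqrt{(\mu_c/U-1)_+}+O\big((\mu_c/U-1)_+\big). \tag{9}
$$

The global compressibility of Ref. [5] is proportional to this expression divided by $(R\omega)^2$. It decreases up to $\mu_c=U$ and then rises with infinite slope. The cusp-shaped minimum, which disappears at $\Delta=1/2$, therefore *reappears for every* $\Delta>1/2$. It marks the onset of double occupancy, with or without a Mott phase.

Consider now the bichromatic lattice, which shows why equilibrium radii cannot separate an insulator from a conductor. Take a chain with $U=\infty$ and $w_j=2J'\sin(\gamma j+\phi)$. The proof of (A) still applies. The gas maps onto free fermions, and $n(\mu)$ is their integrated density of states, which is invariant under $J\leftrightarrow J'$ by Aubry duality [14].

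For Diophantine $\gamma/2\pi$ and almost every $\phi$, all orbitals are exponentially localized if $J'>J$, whereas the spectrum is purely absolutely continuous if $J'<J$ [15]. A localized and a delocalized gas thus have identical limiting curves $R(\omega)$. A second measurement is unavoidable, but it can again be a measurement of the radius.

From here on $J>0$, so that $\Psi$ is unique. A *bulk state* $\Omega$ is a translation invariant, gauge invariant joint state of the disorder and the bosons on $\mathbb Z^d$. We require that it reproduce the law of the disorder and that all $\Omega(n_j^k)$ be finite. Restricting $\Omega$ to large cubes shows that its mean value of $H_0-\mu N$ per site is at least $-p(\mu)$. We call it a *ground state at $\mu$* if equality holds. Its density is then a slope of $p$ at $\mu$, so for $\mu<0$ it is the vacuum.

On the bond from $j$ to $j'=j+e_\alpha$, put

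$$
I_{j\alpha}=iJ(b_{j'}^\dagger b_j-b_j^\dagger b_{j'}),\qquad k_{j\alpha}=J(b_{j'}^\dagger b_j+b_j^\dagger b_{j'}).
$$

The Kubo conductivity in the time domain, and the displacement caused by a unit force, are

$$
\sigma_{\alpha\beta}(\tau)=\delta_{\alpha\beta}\,\Omega(k_{0\alpha})-\int_0^\tau d\tau'\sum_j\Omega\big(i[I_{0\alpha}(\tau'),I_{j\beta}]\big),
$$
$$
X_{\alpha\beta}(t)=\int_0^t(t-\tau)\,\sigma_{\alpha\beta}(\tau)\,d\tau, \tag{10}
$$

where the evolution is under $H_0$. Let $X=d^{-1}\sum_\alpha X_{\alpha\alpha}$. The Drude weight $D=\lim_{t\to\infty}2X/t^2$ is the standard quantity separating a SF ($D>0$) from the insulators ($D=0$) [16].

At $t=0$, multiply the trap strength along the axis $\alpha$ by $1+\lambda$. Record the change $\delta R_\alpha^2(t)$ of $\overline{\langle Q_\alpha\rangle}/N$, where $Q_\alpha=\sum_jj_\alpha^2n_j$. Repeat this for each axis (one suffices if the law of the disorder has cubic symmetry), and form

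$$
\delta R^2=\sum_\alpha\delta R_\alpha^2,\qquad Y(t)=-\frac{\rho}{4\lambda}\,\delta R^2(t).
$$

**(B)** *Every sequence $N\to\infty$ has a subsequence, with bulk ground states $\Omega_r$ at $\mu_c-r^2$, along which*

$$
Y(t)\to\sum_\alpha\int r_\alpha^2\,X_{\alpha\alpha}(t;\Omega_r)\,d^dr \tag{11}
$$

*for all fixed $t$ and $\lambda\neq0$. Suppose there is no coexistence, in the sense that for almost every $\mu$ all bulk ground states have the same $\sigma_{\alpha\beta}$. Then the whole sequence converges, and*

$$
Y(t)\to(\mathcal AX(t;\cdot))(\mu_c). \tag{12}
$$

Note that $\lambda$ need not be small. The hypothesis only says that "the conductivity at $\mu$" has a meaning. Comparison with Eq. (4) shows that *the operation which turns $S$ into $n(\mu)$ turns $Y(t)$ into $X(t;\mu)$*. Both are obtained on the same $\mu$ axis. The BG is the range where $n$ increases and $D=0$, even when it is surrounded by superfluid shells.

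The proof rests on two estimates, in which we repeatedly use an elementary fact. Suppose an operator shifts the occupations by fixed amounts, with an amplitude bounded by a product $W$ of powers of the $1+n_j$. Then, by the Cauchy-Schwarz inequality, its expectation value is at most $C\langle W\rangle$ in modulus.

The first estimate is that, for every $k$ and every realization,

$$
m_k\equiv\max_j\langle(1+n_j)^k\rangle\le C_k. \tag{13}
$$

Take $k\ge1$ and two distinct, nonadjacent sites $x,y$. Let $O=T_yV_x$, where $V|n\rangle=n^{k/2}|n-1\rangle$ and $T|n\rangle=|n+1\rangle$. Since $O$ conserves $N$, the variational principle gives $\langle O^\dagger[H,O]\rangle\ge0$. There are three contributions.

- The site energies in the box are bounded, so the on-site terms give at most $\langle n_x^k(C+Un_y-Un_x)\rangle$.
- The commutators of $V$ with $b$ and $b^\dagger$ have amplitudes at most $C(1+n)^{(k-1)/2}$. By Hölder's inequality, the bonds at $x$ give at most $Cm_k$.
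- The commutators of $T$ with $b$ and $b^\dagger$ are bounded. A bond $(y,z)$ thus gives at most $C\langle n_x^k(1+n_z)\rangle$.

Now average over $y$. Because $\sum_yn_y\le N$ and $N/L^d$ is fixed, the averages of $n_y$ and $n_z$ are bounded operators. We obtain $U\langle n_x^{k+1}\rangle\le Cm_k$. Hence $m_{k+1}\le Cm_k\le Cm_{k+1}^{k/(k+1)}$, which proves Eq. (13).

The second estimate expresses the locality of the dynamics. It uses the truncation method of Refs. [17]. Let $B$ be $I_{j\alpha}$ or $k_{j\alpha}$, let $H$ have the form (1) with arbitrary site energies, and let $\Phi$ be any state obeying Eq. (13). Put $M=\lfloor\sqrt\ell\rfloor$. A tilde denotes the replacement of $b$ by $b\,\mathbf 1(n\le M)$ on all sites within distance $\ell+1$ of $j$. Let $B_\ell(t)$ be $\tilde B$ evolved with the terms of $\tilde H$ lying within distance $\ell$. Then, for bounded $t$ and every $k$,

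$$
\|(B(t)-B_\ell(t))\Phi\|\le C_k\,\ell^{-k}. \tag{14}
$$

To see this, note that under either $H$ or $\tilde H$,

$$
\Big|\frac{d}{dt}\langle(1+n_x)^k\rangle\Big|\le C_k\max_z\langle(1+n_z)^k\rangle.
$$

By Gronwall's lemma, all moments stay bounded. Next write

$$
\begin{aligned}
B(t)-e^{it\tilde H}\tilde Be^{-it\tilde H}={}&e^{itH}(B-\tilde B)e^{-itH}+e^{itH}\tilde B\,(e^{-itH}-e^{-it\tilde H})\\
&+(e^{itH}-e^{it\tilde H})\,\tilde Be^{-it\tilde H}.
\end{aligned}
$$

The operators $B-\tilde B$ and $H-\tilde H$ consist of $O(\ell^d)$ hopping terms, each vanishing unless one of its sites has $n\ge M$. On a vector with bounded moments, each term has norm at most $C_kM^{-k}$. Also $\|\tilde B\|\le CM$, and $\tilde Be^{-it\tilde H}\Phi$ has bounded moments. By Duhamel's formula, the right-hand side applied to $\Phi$ has norm at most $C_k\ell^dM^{1-k}$.

It remains to remove the $O(\ell^{d-1})$ truncated bonds that leave the cube of radius $\ell$. We use the Lieb-Robinson bound [18]. For arbitrary on-site terms and nearest-neighbor terms of norm at most $g$, it states that two bond observables a distance $\ell$ apart obey $\|[B_1(t),B_2]\|\le C\|B_1\|\|B_2\|e^{Cg|t|-\ell}$. Here $g\le2JM$, so the removal costs at most $C\ell^{d-1}M^2e^{CM|t|-\ell}$ in norm. This proves Eq. (14).

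Three consequences will be used.

- Commutators decay. Taking $\ell=\lfloor|j-j'|/3\rfloor$ makes the approximants commute, so $\langle[I_{j\alpha}(u),I_{j'\beta}(u')]\rangle$ falls faster than any power of $|j-j'|$.
- The approximant $B_\ell(t)$ conserves particle number and moves particles only between levels $n\le M$. It is thus unaffected by a uniform shift of the site energies, and is Lipschitz in norm with respect to each of them.
- The same proof applies to a purification of a bulk state, with norms averaged over the disorder. Hence Eq. (10) is well defined as the limit $\ell\to\infty$.

We now construct the states $\Omega_r$. Take an observable that is a continuous function of finitely many $w_j$ times a number-conserving local matrix unit. Translate it to the site $\lfloor Lr\rfloor$, and take its averaged expectation in $\Psi$. This gives a bounded function of $r$. Along a subsequence, these functions converge weakly for a countable dense set of such observables.

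For almost every $r$, the limits define a bulk state $\Omega_r$. Indeed, positivity is preserved, a lattice translation shifts $r$ only by $1/L$, and Eq. (13) controls large occupations. Let $e_r$ and $n_r$ be the energy of $H_0$ and the density per site in $\Omega_r$. By Eq. (6),

$$
\int_{\rm box}[e_r-(\mu_c-r^2)n_r]\,d^dr=F(1)-\mu_c\rho=-\int_{\rm box}p(\mu_c-r^2)\,d^dr.
$$

The integrand on the left is never smaller than $-p(\mu_c-r^2)$. The two are therefore equal almost everywhere, and $\Omega_r$ is a ground state at $\mu_c-r^2$.

For the quench, introduce

$$
I=i[H,Q_\alpha]=\sum_j(2j_\alpha+1)I_{j\alpha},\qquad K=i[I,Q_\alpha]=\sum_j(2j_\alpha+1)^2k_{j\alpha}.
$$

Let operators evolve with $H+\lambda vQ_\alpha$, and take expectations in $\Psi$. Then, exactly,

$$
\begin{aligned}
\partial_\lambda\langle Q_\alpha(t)\rangle&=-v\int_0^tds\,\langle i[Q_\alpha(t),Q_\alpha(s)]\rangle\\
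&=-v\int_0^tds\int_s^tdu\,\Big\{\langle K(u)\rangle-\int_s^udu'\,\langle i[I(u),I(u')]\rangle\Big\}.
\end{aligned} \tag{15}
$$

Divide the braces by $L^{d+2}$. By the decay of commutators the result is bounded, and pairs of bonds more than $\ell$ apart contribute $O(\ell^{-k})$. In the remaining terms, replace each bond operator by its approximant, with a similar error.

Within a cube of radius $\ell$, the trap potential is a constant plus $O(\ell/L)$, both before and after the quench. As $N\to\infty$ at fixed $\ell$, the approximants may therefore be evolved with the truncation of $H_0$ alone. Their averaged expectations converge weakly to those in $\Omega_r$, while $(2j_\alpha+1)/L$ tends uniformly to $2r_\alpha$.

Now let $\ell\to\infty$. The limit does not depend on $\lambda$, so we may evaluate it at $\lambda=0$, where $\Psi$ is stationary. The averaged braces, divided by $L^{d+2}$, thus converge boundedly to

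$$
4\int r_\alpha^2\,\sigma_{\alpha\alpha}(u-s;\Omega_r)\,d^dr.
$$

Since $v/N=L^{-d-2}/\rho$, integration over $u$, $s$ and $\lambda$ gives Eq. (11). Without coexistence, $X_{\alpha\alpha}$ depends only on $\mu_c-r^2$. The angular average then replaces $r_\alpha^2$ by $r^2/d$, which gives Eq. (12).

The same signal bounds the superfluid response of the cloud, with no inversion at all. For a continuous vector field $\mathbf a(r)$, put the Peierls phase $\theta a_\alpha(j/L)$ on each bond. Define the stiffness $\Upsilon[\mathbf a]=d^2E/d\theta^2$ at $\theta=0$. For a rotation, $\mathbf a=\mathbf e\times\mathbf r$, the ratio

$$
f_s=\overline{\Upsilon[\mathbf a]}\Big/2J\sum_j|\mathbf a(j/L)|^2\,\overline{\langle n_j\rangle}
$$

is Leggett's superfluid fraction [19], normalized with the band mass. In $d=3$ we average it over the three axes $\mathbf e$.

**(C)** *For almost every $r$, the limits $D_\alpha(r)=\lim_{t\to\infty}2X_{\alpha\alpha}(t;\Omega_r)/t^2$ exist, and $0\le D_\alpha\le2X_{\alpha\alpha}/t^2$ at all times. The limit (11) is $o(t^2)$ if and only if every $D_\alpha$ vanishes almost everywhere. In that case $\overline{\Upsilon[\mathbf a]}/N\to0$ for every $\mathbf a$, along the same subsequence. None of this requires a hypothesis on coexistence. If there is no coexistence, then in $d=2,3$, for every $t>0$ and $N\to\infty$,*

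$$
f_s\le\frac{-\delta R^2(t)}{4\lambda Jv\,R^2\,t^2}. \tag{16}
$$

The denominator is the initial contraction of free particles with the band mass. A single finite waiting time thus gives an upper bound on the superfluid fraction.

To prove (C), let $I_{\mathbf a}=\sum a_\alpha I_{j\alpha}$ and $K_{\mathbf a}=\sum a_\alpha^2k_{j\alpha}$. Let $\varepsilon_\nu>0$ be the excitation energies of $H$. Second order perturbation theory gives

$$
\Upsilon=\langle K_{\mathbf a}\rangle-2\sum_\nu|\langle\nu|I_{\mathbf a}|\Psi\rangle|^2/\varepsilon_\nu .
$$

This is nonnegative, because Peierls phases cannot lower the ground state energy of bosons (the diamagnetic inequality). Inserting eigenstates, we find

$$
\langle K_{\mathbf a}\rangle-\int_0^\tau\langle i[I_{\mathbf a}(\tau'),I_{\mathbf a}]\rangle\,d\tau'=\Upsilon+2\sum_\nu\frac{|\langle\nu|I_{\mathbf a}|\Psi\rangle|^2}{\varepsilon_\nu}\cos\varepsilon_\nu\tau. \tag{17}
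$$

By the argument following Eq. (15), the averaged left-hand side, divided by $L^d$, converges to $\sum_{\alpha\beta}\int a_\alpha a_\beta\,\sigma_{\alpha\beta}(\tau;\Omega_r)\,d^dr$.

The right-hand side is a positive definite function of $\tau$, and $\mathbf a$ is arbitrary. Hence $\sigma_{\alpha\alpha}(\tau;\Omega_r)$ is positive definite for almost every $r$. By Bochner's theorem it is the cosine transform of a positive measure, whose mass $\Omega_r(k_{0\alpha})$ is bounded. Since

$$
\int_0^t(t-\tau)\cos\varepsilon\tau\,d\tau=\frac{1-\cos\varepsilon t}{\varepsilon^2}\in[0,t^2/2],
$$

the limit $D_\alpha$ exists, equals the atom of this measure at zero, and obeys the stated inequalities. By dominated convergence, the limit (11) divided by $t^2/2$ tends to $\sum_\alpha\int r_\alpha^2D_\alpha\,d^dr$. This proves the equivalence.

Integrating Eq. (17) against $t-\tau$ also gives

$$
\limsup L^{-d}\,\overline{\Upsilon[\mathbf a]}\le\frac2{t^2}\sum_{\alpha\beta}\int a_\alpha a_\beta\,X_{\alpha\beta}(t;\Omega_r)\,d^dr. \tag{18}
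$$

As a nonnegative quadratic form, $\Upsilon$ obeys $\Upsilon[\mathbf a]\le d\sum_\alpha\Upsilon[a_\alpha e_\alpha]$. Applying Eq. (18) to each component and letting $t\to\infty$ shows that the stiffness vanishes with the $D_\alpha$.

For a rotation without coexistence, the terms with $\alpha\ne\beta$ drop out in the angular integral. The sum of integrals in Eq. (18) is then $(2/d)Y$, while $\int|\mathbf a|^2n\,d^dr=(2/d)S$. Hence $f_s\le Y/(JSt^2)$, which is Eq. (16).

These results hold at zero temperature and assume that the ground state has been prepared at each $\omega$. The limit $N\to\infty$ is taken before $t\to\infty$, so the shells must be many sites wide and $t$ short compared with the time needed to cross them. We give no rate of convergence, and Eq. (3) amplifies noise, although the three-point test and Eq. (16) need no differentiation. The absence of coexistence is assumed, not proved, in Eqs. (12) and (16). Finally, we have shown that a vanishing Drude weight excludes superfluidity, but have not proved the converse.

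In summary, the equilibrium radius of a large cloud determines the bulk equation of state at any tunneling. This gives an exact test for the Mott phase, where the kink criterion can fail. The radius after a sudden compression gives the bulk conductivity through the same inversion. Together they identify the Bose glass at each chemical potential, with one control parameter and one observable.
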